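\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbf R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sharp estimates for supporting hyperplanes to convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Figalli, Kim and McCann showed that a point at relative distance $s$ from the boundary of a well-centered convex body in $\R^n$ is close to some supporting hyperplane: the distance is at most a constant times $s^{1/2^{n-1}}$ times the length of the orthogonal chord through the center. We prove that the optimal exponent is $1/n$, and that the optimal constant is asymptotic to $((\sqrt5-1)/2)^{5/2}\,n$. For origin-symmetric bodies the optimal constant is exactly $2^{-1/n}$. We also prove a version which involves no center and is best possible in every dimension and at every distance from the boundary.
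\end{abstract}

\section{Introduction}

This note determines how close a supporting hyperplane to a convex body can be brought to a given point of the body, when its distance is compared with the length of a chord orthogonal to it. The question comes from optimal transportation. Figalli, Kim and McCann \cite{FKM} proved the first estimate of this kind, and used it in \cite{FKM2} to carry Caffarelli's H\"older regularity theory \cite{C} over to costs satisfying the weak Ma--Trudinger--Wang condition. Other routes to the continuity and injectivity of optimal maps were later given by Guillen and Kitagawa \cite{GK} and by V\'etois \cite{V}. Our concern here is only with the geometric estimate.

A \emph{convex body} is a compact convex subset of $\R^n$ with interior points. Following \cite{FKM}, we call a convex body $S$ \emph{well-centered} if
\begin{equation}\label{E:centered}
E\subset S\subset nE
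\end{equation}
for some ellipsoid $E$ centered at the origin. By John's lemma \cite{J}, every convex body has a well-centered translate. For a hyperplane $P$, let $P^\perp$ be the line through the origin orthogonal to $P$. The theorem of \cite{FKM} states that if $S$ is well-centered, $0\le s\le s_0<1$ and $y\in(1-s)\partial S$, then some supporting hyperplane $P$ satisfies
\[
\dist(y,P)\le n^{3/2}\Big(n-\frac12\Big)
\bigg(\frac{1+s_0^{1/2^n}}{1-s_0^{1/2^n}}\bigg)^{n-1}
s^{1/2^{n-1}}\diam(P^\perp\cap S).
\]
The sharpness of the exponent and of the constant for $n\geq2$ is left open in \cite[Remark 1.2]{FKM}, and we know of no later improvement of either. Our first result identifies the right exponent, and the right constant up to a factor tending to one.

\begin{theorem}\label{T:centered}
Let $S\subset\R^n$ be a well-centered convex body, let $0\le s\le1$, and let $y\in(1-s)\partial S$. Then $S$ has a supporting hyperplane $P$ with
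\begin{equation}\label{E:main}
\dist(y,P)\le\frac{n+1}{2}\,s^{1/n}\diam(P^\perp\cap S).
\end{equation}
In no dimension can the exponent $1/n$ be increased, even if the constant is enlarged and $s$ is required to be small. The least constant $c_n$ which can replace $(n+1)/2$ satisfies
\begin{equation}\label{E:gamma}
\lim_{n\to\infty}\frac{c_n}{n}=\gamma:=\Big(\frac{\sqrt5-1}{2}\Big)^{5/2}=0.3002\ldots
\end{equation}
\end{theorem}

The growth of $c_n$ is caused by the shortness of chords through the center of an asymmetric body. Once the center is removed from the problem, there is an exact answer. For a convex body $K$ and a hyperplane $P$, let $W(K,P)$ be the distance between the two supporting hyperplanes parallel to $P$, and let $\ell(K,P)$ be the length of the longest segment in $K$ orthogonal to $P$. The latter quantity is familiar from Alexandrov type estimates for general costs \cite{FKM2,GK}.

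\begin{theorem}\label{T:exact}
Let $K\subset\R^n$ be a convex body, $y\in K$ and $0\le\theta\le1$. Suppose that some supporting hyperplane $Q$ satisfies $\dist(y,Q)\le\theta\,W(K,Q)$. Then $K$ has a supporting hyperplane $P$ with
\begin{equation}\label{E:exact}
\dist(y,P)\le\min\{\theta^{1/n},\tfrac12\}\;\ell(K,P).
\end{equation}
For every $n$ and every $\theta$, the factor $\min\{\theta^{1/n},\frac12\}$ is best possible.
\end{theorem}

\begin{corollary}\label{C:asym}
Let $S\subset\R^n$ be a convex body with $-S\subset\alpha S$, where $\alpha\ge1$. Let $0\le s\le 1$ and $y\in(1-s)\partial S$. Then $S$ has a supporting hyperplane $P$ with
\begin{equation}\label{E:asym}
\dist(y,P)\le\frac{1+\alpha}{2}\Big(\frac{\alpha s}{1+\alpha}\Big)^{1/n}\diam(P^\perp\cap S).
\end{equation}
For origin-symmetric $S$ this reads $\dist(y,P)\le(s/2)^{1/n}\diam(P^\perp\cap S)$, and here the constant $2^{-1/n}$ is best possible in every dimension.
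\end{corollary}

\begin{remark}
Condition \eqref{E:centered} gives $-S\subset nS$, so \eqref{E:asym} contains \eqref{E:main}. The corollary applies equally, with $\alpha=n$, when the origin is the centroid of $S$. We do not determine $c_n$ for individual $n\ge2$, nor the best constant in \eqref{E:asym} for $\alpha>1$.
\end{remark}

The hypothesis of Theorem~\ref{T:exact} is affinely invariant, while its conclusion is not, so $K$ cannot be normalized. From \cite{FKM} we take the plan of lowering the dimension one step at a time. The recursion there projects the body and takes a square root at each step. Ours passes to sections through $y$, and each step costs the same factor. The obstacle is that a lower bound for $\dist(y,P)/\ell(K,P)$ need not pass to a section: a supporting hyperplane of the section may have to be tilted before it supports $K$, and the orthogonal chord tilts with it. We overcome this by using only chords with an endpoint that has enough room to move in the directions already discarded. For such chords nothing is lost, and a suitable choice of the next section renews the supply of room.

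Section~\ref{S:exact} proves \eqref{E:exact}. Section~\ref{S:centered} proves \eqref{E:asym} and the upper bound in \eqref{E:gamma}. Section~\ref{S:examples} contains the examples which give all the assertions of optimality.

\section{Proof of the estimate in Theorem~\ref{T:exact}}\label{S:exact}

Write $h_K(z)=\max_{x\in K}\ip xz$ for the support function. We use the Hahn--Banach theorem in the following form. If $0$ is interior to $K$, $H$ is a linear subspace and $z\in\R^n$, then
\begin{equation}\label{E:HB}
h_{K\cap H}(z)=h_K(z+\xi)\qquad\text{for some }\xi\in H^\perp.
\end{equation}

\subsection{Reduction to an inclusion}

If $y\in\partial K$, any supporting hyperplane through $y$ will do. We therefore assume that $y=0$ is interior to $K$, and set
\[
\eta=\min_P\frac{\dist(0,P)}{\ell(K,P)}>0,
\]
where $P$ ranges over the supporting hyperplanes. The minimum exists because $\ell$ is the radial function of $K-K$, hence continuous. For the two supporting hyperplanes orthogonal to a diameter of $K$ we have $\ell=W$, so $\eta\le\frac12$. The definition of $\eta$ gives
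\begin{equation}\label{E:hyp}
h_K(z)\ge\frac{\eta\,|z|^2}{\mu}\qquad\text{whenever }\mu>0\text{ and }z\in\mu(K-K).
\end{equation}
We shall deduce that
\begin{equation}\label{E:goal}
0\in\eta^na+(1-\eta^n)K\qquad\text{for every }a\in K.
\end{equation}
This suffices. Indeed, let $\nu$ be the outer unit normal of $Q$ and let $a$ minimize $\ip\cdot\nu$ on $K$. Then \eqref{E:goal} gives $0\le-\eta^nh_K(-\nu)+(1-\eta^n)h_K(\nu)$, that is, $\dist(0,Q)\ge\eta^nW(K,Q)$. Hence $\eta^n\le\theta$, which proves \eqref{E:exact}.

\subsection{The structure of the recursion}

Fix $a\in K$ and put $c=1/(4(1-\eta)^2)$. Given mutually orthogonal nonzero vectors $d_1,\dots,d_k$, define a subspace and a symmetric box by
\[
H_k=\{d_1,\dots,d_k\}^\perp,\qquad
Z_k=\bigg\{\sum_{j=1}^k t_j\frac{d_j}{|d_j|^2}\ :\ |t_j|\le1\bigg\}.
\]
At the $k$-th stage we have vectors $d_1,\dots,d_k$ and a point $a_k$ such that
\begin{align*}
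\mathbf A_k:&\qquad d_1,\dots,d_k\in K-K\text{ are nonzero and mutually orthogonal, and }a_k\in H_k;\\
\mathbf B_k:&\qquad a_k\in\eta^ka+(1-\eta^k)K;\\
\mathbf C_k:&\qquad a_k+c\,|a_k|^2Z_k\subset K.
\end{align*}
Condition $\mathbf C_k$ expresses the room mentioned in the introduction. All three conditions hold for $k=0$, with $a_0=a$, $H_0=\R^n$ and $Z_0=\{0\}$.

\subsection{Case I, $a_k=0$: the recursion terminates}

Since $k\le n$ and $a\in K$, we have $\eta^ka+(1-\eta^k)K\subset\eta^na+(1-\eta^n)K$. Thus $\mathbf B_k$ yields \eqref{E:goal}. This case occurs at the latest when $k=n$, because $H_n=\{0\}$.

\subsection{Case II, $a_k\ne0$: the recursion continues}

Write $b=a_k$ and $L=K\cap H_k$. Then $L$ is a convex body in $H_k$ which contains $b$ and has $0$ as an interior point.

\subsubsection*{The estimate inherited by the section}

\begin{claim}\label{C:section}
Let $0<\lambda\le1$, $x\in\lambda b+(1-\lambda)L$, $x'\in L$ and $z=x'-x$. If $|z|^2\le\lambda|b|^2/(1-\eta)^2$, then $h_L(z)\ge\eta|z|^2$.
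\end{claim}

\begin{proof}
Assume $z\ne0$. By $\mathbf C_k$ and convexity, $x+\lambda c|b|^2Z_k\subset K$, and so
\begin{equation}\label{E:room}
x+\tfrac14|z|^2Z_k\subset K.
\end{equation}
By \eqref{E:HB} there is $\xi=\sum_jt_jd_j$ with $h_L(z)=h_K(z+\xi)$. The arithmetic--geometric mean inequality lets us split $t_j=t_j'+t_j''$ with
\[
|t_j'|\le\frac{|z|^2}{4|d_j|^2},\qquad |t_j''|\le\frac{t_j^2|d_j|^2}{|z|^2}.
\]
By \eqref{E:room}, $z+\sum t_j'd_j=x'-(x-\sum t_j'd_j)$ belongs to $K-K$. So does each $\pm d_j$, and $\sum|t_j''|\le|\xi|^2/|z|^2$. Hence $z+\xi\in(1+|\xi|^2/|z|^2)(K-K)$, and \eqref{E:hyp} gives
\[
h_L(z)=h_K(z+\xi)\ge\eta\,\frac{|z|^2+|\xi|^2}{1+|\xi|^2/|z|^2}=\eta|z|^2.\qedhere
\]
\end{proof}

\subsubsection*{Construction of $d_{k+1}$ and $a_{k+1}$}

We look for a segment in $L$, starting at $b$, which passes close to the origin and is divided in the ratio $(1-\eta):\eta$ by its point nearest the origin.

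\begin{claim}\label{C:chord}
There is $x\in L$ such that $d=x-b$ and $p=\eta b+(1-\eta)x$ satisfy
\[
\ip pd=0,\qquad |p|^2\le\tfrac57\,\eta\,|b|^2.
\]
\end{claim}

\begin{proof}
We work in $H_k$, and dilate so that $|b|=1$. Put $e=-b$ and $t(x)=\ip xe$, and let
\[
\Omega=\{x:\ \ip x{x-b}<\eta|x-b|^2\}.
\]
The defining inequality is equivalent to each of
\begin{equation}\label{E:Omega}
(1-\eta)|x-b|^2<1+t(x),\qquad (1-\eta)|x|^2+(1-2\eta)t(x)<\eta.
\end{equation}
So $\Omega$ is an open ball containing $0$. Since $1+t(x)\le|x-b|$, its points satisfy $|x-b|<1/(1-\eta)$. Thus Claim~\ref{C:section} applies, with $\lambda=1$, to every segment from $b$ to a point of $L\cap\Omega$.

If $x\in\partial\Omega$, then $\ip pd=\ip{x-\eta d}d=0$, and therefore $|p|^2=\ip pb=\eta-(1-\eta)t(x)$. It is thus enough to find a point of $L\cap\partial\Omega$ at which
\[
t\ge\tau_0:=\frac{2\eta}{7(1-\eta)}.
\]
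Suppose that there is no such point. We maximize the distance from $b$ over two subsets of $L$, using the following observation:
\begin{equation}\label{E:nomax}
\text{the function $|\cdot-\,b|$ on $L$ has no local maximum in $\Omega$.}
\end{equation}
Indeed, at a local maximum $x$ the vector $x-b$ is an outer normal to $L$. If $x\in\Omega$, this gives $h_L(x-b)=\ip x{x-b}<\eta|x-b|^2$, contrary to Claim~\ref{C:section}.

\smallskip
\emph{First maximization.} Let $G=\{x:|x|^2\le2t(x)\}$ be the closed unit ball centered at $e$. On $G\cap\partial\Omega$, the second form of \eqref{E:Omega} gives $t\ge\eta/(3-4\eta)\ge\tau_0$. So the convex set $L\cap G$ misses $\partial\Omega$. As it contains $0$, it lies in $\Omega$.

Let $x$ be a point of $L\cap G$ farthest from $b$, and write $t=t(x)$. Small positive multiples of $e$ are interior to both $L$ and $G$, so $x\ne0$. By \eqref{E:nomax} we have $x\in\partial G$, that is, $|x|^2=2t>0$. We show that
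\begin{equation}\label{E:tau1}
t\ge\tau_1:=\frac{2\eta}{6-7\eta}.
\end{equation}

The vector $x-b=x+e$ is an outer normal to $L\cap G$ at $x$. Since the interiors of $L$ and $G$ meet, the normal cone of $L\cap G$ is the sum of their normal cones \cite[Corollary 23.8.1]{R}. Thus $(x+e)-\mu(x-e)$ is an outer normal to $L$ at $x$ for some $\mu\ge0$. Dividing by $1+\mu$, we find $\sigma\in(-1,1]$ such that
\[
h_L(e+\sigma x)=\ip{e+\sigma x}x.
\]

If $\sigma\ge0$, apply Claim~\ref{C:section} to the segment from $b$ to $\sigma x\in L\cap\Omega$. It gives $(1+2\sigma)t\ge\eta(1+2\sigma t+2\sigma^2t)$, or
\[
\eta\le\big[1+2\sigma-2\eta(\sigma+\sigma^2)\big]\,t.
\]
The bracket is affine in $\eta$. It is at most $3$ when $\eta=0$, and equals $1+\sigma-\sigma^2\le\frac54$ when $\eta=\frac12$. Hence it is at most $3-\frac72\eta$, and \eqref{E:tau1} follows.

If $\sigma<0$, put $\lambda=1/(1-\sigma)\in(\frac12,1)$ and $z=\lambda(e+\sigma x)$. This is the vector from $\lambda b+(1-\lambda)x$ to $0$, and
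\[
h_L(z)=(3\lambda-2)t,\qquad |z|^2=\lambda^2-2(1-\lambda)(2\lambda-1)t\le\lambda.
\]
Claim~\ref{C:section} applies again. Using $2\eta(2\lambda-1)\le1$, we obtain
\[
\eta\lambda^2\le\big[3\lambda-2+2\eta(1-\lambda)(2\lambda-1)\big]t\le(2\lambda-1)t\le\lambda^2t.
\]
So $t\ge\eta\ge\tau_1$, and \eqref{E:tau1} holds in this case too.

\smallskip
\emph{Second maximization.} The convex set $L'=L\cap\{t(\cdot)\ge\tau_0\}$ misses $\partial\Omega$ by assumption. It contains the point $x\in\Omega$ just found, since $\tau_1>\tau_0$. Hence $L'\subset\Omega$. Let $\bar x$ be a point of $L'$ farthest from $b$. By \eqref{E:nomax}, $t(\bar x)=\tau_0$. From $|x-b|^2=1+4t$ and the first form of \eqref{E:Omega} we get
\[
\frac{6+\eta}{6-7\eta}=1+4\tau_1\le|x-b|^2\le|\bar x-b|^2
<\frac{1+\tau_0}{1-\eta}=\frac{7-5\eta}{7(1-\eta)^2}.
\]
This is impossible, because
\[
7(6+\eta)(1-\eta)^2-(7-5\eta)(6-7\eta)=\eta\big(2-7\eta(1-\eta)\big)\ge\eta/4>0.\qedhere
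\]
\end{proof}

With $x$, $d$ and $p$ as in Claim~\ref{C:chord}, we define $d_{k+1}=d$ and $a_{k+1}=p$.

\subsubsection*{Verification of $\mathbf A_{k+1}$ and $\mathbf B_{k+1}$}

The vector $d$ lies in $(K-K)\cap H_k$, and it is nonzero since $|p|<|b|$. The point $p$ lies in $H_k$ and is orthogonal to $d$. This proves $\mathbf A_{k+1}$. Condition $\mathbf B_{k+1}$ follows from $\mathbf B_k$ and $p\in\eta a_k+(1-\eta)K$.

\subsubsection*{Verification of $\mathbf C_{k+1}$}

Put $\kappa=|p|^2/|b|^2\le\frac57\eta\le\frac5{14}$. Since $|b|^2=|p|^2+(1-\eta)^2|d|^2$, we have
\[
r:=\frac{c|p|^2}{|d|^2}=\frac{\kappa}{4(1-\kappa)}\le\frac7{18}\kappa,
\qquad\text{so}\qquad
\kappa+r\le\frac{25}{18}\cdot\frac57\,\eta<\eta.
\]
Every point of $p+c|p|^2Z_{k+1}$ has the form $p+td+\kappa\zeta$ with $|t|\le r$ and $\zeta\in c|b|^2Z_k$. Here $\kappa<\eta-t<2\eta\le1$, and
\[
p+td+\kappa\zeta=(\eta-t)\Big(b+\frac{\kappa}{\eta-t}\,\zeta\Big)+(1-\eta+t)\,x.
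\]
By $\mathbf C_k$, the right side is a convex combination of two points of $K$. This proves $\mathbf C_{k+1}$.

The recursion therefore runs until it reaches Case I, and \eqref{E:exact} is proved.\qed

\section{Proof of the estimates in Theorem~\ref{T:centered} and Corollary~\ref{C:asym}}\label{S:centered}

\subsection{Chords through the center}

Suppose $-S\subset\alpha S$, and write $y=(1-s)p$ with $p\in\partial S$. Let $Q$ support $S$ at $p$, with outer unit normal $\nu$. Then
\[
\dist(y,Q)=s\,h_S(\nu),\qquad W(S,Q)=h_S(\nu)+h_S(-\nu)\ge(1+1/\alpha)h_S(\nu).
\]
So Theorem~\ref{T:exact} applies with $\theta=\alpha s/(1+\alpha)$. Moreover $S-S\subset(1+\alpha)S$, so for each $z\in S-S$ both points $\pm z/(1+\alpha)$ lie in $S$. Hence
\[
\ell(S,P)\le\frac{1+\alpha}2\diam(P^\perp\cap S)
\]
for every $P$. This proves \eqref{E:asym}, and with it \eqref{E:main}.

\subsection{The upper bound for $c_n$ in high dimensions}

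From now on subscripts on vectors denote coordinates, $e_1,\dots,e_n$ is the standard basis, and $B$ is the Euclidean unit ball. The constant $\gamma$ enters through
\begin{equation}\label{E:max}
\gamma=\max_{0\le\sigma\le1}\frac{\sigma\sqrt{1-\sigma^2}}{1+\sigma}.
\end{equation}
The maximum is attained where $1-\sigma^2=\sigma$, that is, at $\sigma=(\sqrt5-1)/2$.

Let $S$ be well-centered, let $y\in(1-s)\partial S$ with $s>0$, and let $\eps>0$ be the minimum of $\dist(y,P)/\diam(P^\perp\cap S)$ over the supporting hyperplanes. We prove that, for large $n$,
\begin{equation}\label{E:asymptotic}
\eps\le\big(1+O(1/\log n)\big)\,\gamma n\,s^{1/n},
\end{equation}
where all implied constants are absolute.

First note that $\eps\le1$. Indeed, let $x$ be a point of $S$ of largest norm. One of the two supporting hyperplanes orthogonal to $x$ is within distance $|x|$ of $y$, and the corresponding central chord contains $[0,x]$. Also, since $\gamma>\frac14$, we may assume
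\begin{equation}\label{E:small}
s\le(4\eps/n)^n.
\end{equation}

\subsubsection*{Normalization}

Choose orthonormal coordinates along the axes of $E$, so that $E=TB$ with $T$ diagonal and with positive nonincreasing diagonal entries. Put $K=T^{-1}S$, so that $B\subset K\subset nB$, and continue to write $y$ for $T^{-1}y$. Let $M=T^{-2}=\diag(\lambda_1,\dots,\lambda_n)$, where $\lambda_1\le\dots\le\lambda_n$. For a unit vector $u$ put $\ch(u)=\diam(K\cap\R u)\ge2$.

The normal vector $v\ne0$ for $K$ corresponds to the normal vector $T^{-1}v$ for $S$, and the line spanned by the latter is the image under $T$ of $\R Mv$. The definition of $\eps$ therefore becomes
\begin{equation}\label{E:normalized}
h_{K-y}(v)\ge\eps\,m\ch(u),\qquad\text{where }u=\frac{Mv}{|Mv|},\quad m=\ip vu.
\end{equation}

\begin{claim}\label{C:golden}
For every $x\in K$ and every unit vector $u$, we have $|\ip xu|\le(\gamma n+1)\ch(u)$.
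\end{claim}

\begin{proof}
After changing the sign of $u$ if necessary, write $x=\rho(u\cos\omega+u'\sin\omega)$, with $u'$ a unit vector orthogonal to $u$, $0\le\omega\le\pi/2$ and $0<\rho\le n$. The point $x^*=u\sin\omega-u'\cos\omega$ lies in $B\subset K$, and $u=\rho^{-1}x\cos\omega+x^*\sin\omega$. So $u\in(\sin\omega+\rho^{-1})K$, while $-u\in K$. It follows that
\[
\frac1{\ch(u)}\le\frac{\sin\omega+\rho^{-1}}{1+\sin\omega+\rho^{-1}}
\le\frac{\sin\omega}{1+\sin\omega}+\frac1\rho.
\]
Multiply by $\ip xu=\rho\cos\omega$ and use \eqref{E:max}.
\end{proof}

\subsubsection*{A factorization of $s$}

Write $y=(1-s)p$ with $p\in\partial K$, and let $\nu$ be an outer unit normal to $K$ at $p$. The affine function $\phi(x)=h_K(\nu)-\ip\nu x$ is nonnegative on $K$, and $\phi(y)=s\phi(0)>0$. For $1\le k\le n+1$, let $b_k$ be the maximum of $\phi$ on the section $\{x\in K:x_j=y_j\text{ for }j<k\}$, and let $x^k$ be a point where it is attained. The ratios $q_k=b_{k+1}/b_k\in(0,1]$ satisfy
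\begin{equation}\label{E:product}
q_1q_2\cdots q_n=\phi(y)/b_1\le s.
\end{equation}

Fix $k$ with $q_k<1$. Applying \eqref{E:HB} to $K-y$ and $z=-\nu$, we obtain $v\in\operatorname{span}(e_1,\dots,e_k)$ with
\begin{equation}\label{E:extension}
\phi(x)+\ip v{x-y}\le b_{k+1}\qquad\text{for all }x\in K.
\end{equation}
Since $\phi\ge0$, this gives $h_{K-y}(v)\le b_{k+1}$. Taking $x=x^k$ gives $|v_k|\,|x^k_k-y_k|\ge b_k-b_{k+1}$, so $v\neq0$. With $u$ and $m$ as in \eqref{E:normalized}, we have
\[
m^2=\frac{\big(\sum_{j\le k}\lambda_jv_j^2\big)^2}{\sum_{j\le k}\lambda_j^2v_j^2}
\ge\frac1{\lambda_k}\sum_{j\le k}\lambda_jv_j^2\ge v_k^2.
\]
Combining these facts with \eqref{E:normalized}, we find
\begin{equation}\label{E:qk}
|v_k|\le m\le\frac{b_{k+1}}{2\eps},\qquad
\frac{q_k}{1-q_k}\ge\frac{\eps\ch(u)}{|x^k_k-y_k|}\ge\frac\eps n.
\end{equation}
In particular $q_k\ge\eps/(2n)$ for every $k$, including those with $q_k=1$.

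\subsubsection*{A better bound for most factors}

Call an index $k\ge2$ \emph{regular} if $q_{k-1}<n^{-1/2}$ and $|y_k|<n^{3/4}$. Suppose that $N$ of the $q_k$ are at least $n^{-1/2}\ge2\sqrt n\cdot\eps/(2n)$. Then \eqref{E:small} and \eqref{E:product} give $(2\sqrt n)^N\le8^n$, so $N=O(n/\log n)$. Since $|y|\le n$, at most $\sqrt n$ coordinates satisfy $|y_k|\ge n^{3/4}$. Thus all but $O(n/\log n)$ indices are regular.

\begin{claim}\label{C:regular}
If $k$ is regular, then $q_k\ge\big(1-O(n^{-1/4})\big)\eps/(\gamma n)$.
\end{claim}

\begin{proof}
We may assume $q_k\le4\eps/n\le4/n$. Then $|v_k|\le m\le2b_k/n$ by \eqref{E:qk}. Taking $x=x^{k-1}$ in \eqref{E:extension} yields
\[
2n\big(|v_{k-1}|+|v_k|\big)\ge b_{k-1}-b_{k+1}\ge(\sqrt n-1)b_k,
\]
so $|v_{k-1}|\ge(\sqrt n-5)b_k/(2n)$. Consequently
\[
\sum_{j<k}u_j^2\le\frac{\lambda_{k-1}\ip{Mv}v}{|Mv|^2}=\frac{\lambda_{k-1}m}{|Mv|}
\le\frac m{|v_{k-1}|}\le\frac4{\sqrt n-5}.
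\]
As $u_j=0$ for $j>k$, the unit vector $u$ is within $O(n^{-1/4})$ of $e_k$ or of $-e_k$. Using $|x^k|\le n$, the bound on $y_k$, and Claim~\ref{C:golden}, we get
\[
|x^k_k-y_k|\le|\ip{x^k}u|+O(n^{3/4})\le\big(\gamma n+O(n^{3/4})\big)\ch(u).
\]
The claim now follows from \eqref{E:qk}.
\end{proof}

In \eqref{E:product}, use Claim~\ref{C:regular} for the regular indices and $q_k\ge\eps/(2n)$ for the others. Taking $n$-th roots gives \eqref{E:asymptotic}. Hence $\limsup c_n/n\le\gamma$.\qed

\section{Optimality}\label{S:examples}

\subsection{Flattening a convex body}

Each example is the image of a fixed body under $T_\delta=\diag(\delta,\delta^2,\dots,\delta^n)$ with $\delta$ small. This map does not affect $s$, $\theta$, symmetry or well-centeredness. In the limit $\delta\to0$, it reduces the test of all hyperplanes to a test of finitely many points.

\begin{claim}\label{C:flatten}
Let $K$ be a convex body, $y\in K$, $Z\subset\R^n$ a compact set, and $\eps,\ell_1,\dots,\ell_n>0$. Suppose that for each $k$:
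\begin{itemize}
\item[(i)] every $z\in Z$ with $z_1=\dots=z_{k-1}=0$ has $|z_k|\le\ell_k$;
\item[(ii)] for each choice of sign, $K$ contains a point $x$ with $x_j=y_j$ for $j<k$ and $x_k=y_k\pm\eps\ell_k$.
\end{itemize}
If $0<\eps'<\eps$ and $\delta$ is sufficiently small, then $h_{T_\delta(K-y)}(z)\ge\eps'|z|^2$ for all $z\in T_\delta Z$.
\end{claim}

\begin{proof}
Otherwise, along a sequence $\delta\to0$, there are nonzero $z^\delta\in Z$ such that the unit vectors $v^\delta=T_\delta^2z^\delta/|T_\delta^2z^\delta|$ satisfy $h_{K-y}(v^\delta)<\eps'\ip{v^\delta}{z^\delta}$. Pass to a subsequence with $z^\delta\to z\in Z$ and $v^\delta\to v$. Let $k$ be the last index with $v_k\ne0$. For $j<k$ we have
\[
z^\delta_j=\delta^{2(k-j)}z_k^\delta\,v_j^\delta/v_k^\delta\longrightarrow0.
\]
So (i) gives $h_{K-y}(v)\le\eps'v_kz_k\le\eps'\ell_k|v_k|$. But (ii) gives $h_{K-y}(v)\ge\eps\ell_k|v_k|$, a contradiction.
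\end{proof}

For $Z=K-K$, the conclusion says that $\dist(T_\delta y,P)\ge\eps'\ell(T_\delta K,P)$ for every hyperplane $P$ supporting $T_\delta K$. If $0\in K$ and
\begin{equation}\label{E:central}
Z=\{x'-x:\ x,x'\in K,\ 0\in[x,x']\},
\end{equation}
it says the same with $\diam(P^\perp\cap T_\delta K)$ in place of $\ell(T_\delta K,P)$.

\subsection{The factor in Theorem~\ref{T:exact}}

Given $\theta>0$, put $\eps=\min\{\theta^{1/n},\frac12\}$ and $\nu=(1,\eps,\dots,\eps^{n-1})$, and let
\[
K=\{x\in[0,1]^n:\ip\nu x\le1\},\qquad y=(1-\eps,\dots,1-\eps).
\]
The body $K$ contains $y-\eps e_k$. It also contains $(1-\eps,\dots,1-\eps,1,0,\dots,0)$, with the entry $1$ in the $k$-th place, and this point lies on $Q=\{x:\ip\nu x=1\}$. Since $\ip\nu y=1-\eps^n$ and $0\in K$, we have
\[
\dist(y,Q)=\eps^nW(K,Q)\le\theta\,W(K,Q).
\]
Claim~\ref{C:flatten} applies with $Z=K-K$ and all $\ell_k=1$. Hence the factor in \eqref{E:exact} cannot be lowered, and Theorem~\ref{T:exact} is proved.

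\subsection{The exponent, and the constant for symmetric bodies}

Let $\eps$ be small, take $\nu=(1,\eps,\dots,\eps^{n-1})$ again, and put
\[
y=(1-2\eps,\dots,1-2\eps),\qquad\beta=\ip\nu y+2\eps^n,\qquad
K=\{x\in[-1,1]^n:|\ip\nu x|\le\beta\}.
\]
Then $\beta\to1$ as $\eps\to0$, and $y\in(1-s)\partial K$ with $s=2\eps^n/\beta$. The body $K$ contains $y-2\eps e_k$, and also $(1-2\eps,\dots,1-2\eps,1,-1,\dots,-1)$, with the entry $1$ in the $k$-th place, at which $\ip\nu\cdot=\beta$.

Claim~\ref{C:flatten} applies with $Z$ given by \eqref{E:central} and all $\ell_k=2$. Since $\eps=(\beta s/2)^{1/n}$, letting $\eps\to0$ shows that the constant $2^{-1/n}$ in Corollary~\ref{C:asym} is best possible. Origin-symmetric bodies are well-centered by John's lemma, so the same examples show that the exponent in \eqref{E:main} cannot be increased.

\subsection{The lower bound for $c_n$}

Let $n\ge3$ and $\sigma=(\sqrt5-1)/2$, and set
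\[
h=(n-1)\sigma>1,\qquad r=(n-1)\sqrt{1-\sigma^2},\qquad
\ell_1=2n,\qquad\ell_2=\dots=\ell_n=1+1/\sigma.
\]
By \eqref{E:max}, $r/\ell_k=(n-1)\gamma$ for $k\ge2$. For small $\eps>0$, define $y$, $\nu$ and $\beta$ by
\[
y=he_1,\qquad\nu_1=1,\qquad\nu_{k+1}=-\eps\ell_k|\nu_k|/r,\qquad
\beta=\eps\ell_n|\nu_n|=\frac{2n\,\eps^n}{((n-1)\gamma)^{n-1}}.
\]
Let $K$ be the set of points $x$ such that
\[
\ip\nu{x-y}\le\beta,\qquad|x|\le n,\qquad
-1\le x_k\le\frac{1+\sqrt{1-\sigma^2}\,x_1}{\sigma}\quad(2\le k\le n).
\]
As $\eps\to0$ we have $|\nu|\to1<h$. So $B\subset K\subset nB$ for small $\eps$, and $K$ is well-centered. Moreover $(h+\beta)e_1\in\partial K$, so $y\in(1-s)\partial K$ with $s=\beta/(h+\beta)\le\beta/h$.

We check the hypotheses of Claim~\ref{C:flatten}, with $Z$ as in \eqref{E:central}. Condition (i) is clear for $k=1$. For $k\ge2$, a central chord with $z_1=0$ lies in $\{x_1=0\}$, where $-1\le x_k\le1/\sigma$; this gives (i). For (ii) take the points
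\[
y\pm\eps\ell_ke_k+re_{k+1}\quad(1\le k<n),\qquad y\pm\eps\ell_ne_n.
\]
They satisfy the first inequality defining $K$ by the choice of $\nu$ and $\beta$. They satisfy the others for small $\eps$, because those hold strictly at $y$ and at each $y+re_{k+1}$. The claim now gives
\[
c_n\ge\frac{\eps}{s^{1/n}}\ge\Big(\frac h{2n}\Big)^{1/n}\big((n-1)\gamma\big)^{1-1/n}=(1-o(1))\,\gamma n.
\]
Together with \eqref{E:asymptotic} this proves \eqref{E:gamma}, and completes the proof of Theorem~\ref{T:centered}.\qed

\begin{thebibliography}{9}

\bibitem{C} L.~A. Caffarelli, The regularity of mappings with a convex potential, \emph{J. Amer. Math. Soc.} 5 (1992), 99--104.

\bibitem{FKM} A.~Figalli, Y.-H. Kim and R.~J. McCann, On supporting hyperplanes to convex bodies, \emph{Methods Appl. Anal.} 20 (2013); arXiv:1107.1016.

\bibitem{FKM2} A.~Figalli, Y.-H. Kim and R.~J. McCann, H\"older continuity and injectivity of optimal maps, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 747--795; arXiv:1107.1014.

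\bibitem{GK} N.~Guillen and J.~Kitagawa, On the local geometry of maps with $c$-convex potentials, \emph{Calc. Var. Partial Differential Equations} 52 (2015); arXiv:1212.4865.

\bibitem{J} F.~John, Extremum problems with inequalities as subsidiary conditions, in \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday}, Interscience, New York, 1948, 187--204.

\bibitem{R} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{V} J.~V\'etois, Continuity and injectivity of optimal maps, \emph{Calc. Var. Partial Differential Equations} 52 (2015).

\end{thebibliography}

\end{document}
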